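\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,algoruled]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\ALG}{\textnormal{ALG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\credit}{\textnormal{credit}}

\title{\bf Non-Linear Paging by Direct Charging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\em non-linear paging}, a monotone set function decides which sets of pages fit in the cache. Doron-Arad and Naor proved that the optimal deterministic competitive ratio is the {\em width} $\ell$ of this function. We give a self-contained proof with one paragraph of analysis for each direction. It uses no linear program, continuous process, or potential function, and the lower bound holds for every function and all positive costs. The same charging step also gives a short, self-contained proof of their randomized polylogarithmic bound for {\em supermodular} paging.
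\end{abstract}

\section{Introduction}

A {\em paging} algorithm serves a sequence of page requests from a bounded cache, and must choose which pages to evict without knowing the future. If the cache has room for $k$ pages, the best deterministic competitive ratio is $k$ \cite{ST85}, and this remains true when pages have costs and integer sizes \cite{You02}. Doron-Arad and Naor \cite{DN24} allowed the size of a set of pages to be an arbitrary monotone function, so that pages may share memory or create overhead for one another. Their main theorem determines the deterministic ratio in this model. The purpose of this paper is to prove it as simply as possible.

\subsection{The Model}

An instance consists of a finite set $\cP$ of pages with eviction costs $c(p)\ge 0$, a monotone function $f:2^{\cP}\to\mathbb{N}$, and an integer threshold $k$. A set $S$ is {\em feasible} if $f(S)\le k$. The cache starts empty. At time $t$ a page $p_t$ is requested, and the algorithm must move to a feasible cache $S_t$ containing $p_t$, paying $c(p)$ for each page $p$ it evicts. We assume that every single page is feasible, and that $\cP$ is not, since otherwise nothing need be evicted. We write $S+p$ and $S-p$ for adding and removing a page.

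\begin{definition}[\cite{DN24}]
An infeasible set is {\em minimally infeasible} if all its proper subsets are feasible. The {\em width} $\ell$ is the largest value of $|Q|-1$ over minimally infeasible sets $Q$.
\end{definition}

Let $\ALG$ be the cost of the online algorithm, and let $\OPT$ be the cost of a fixed optimal offline solution $S^*_1,S^*_2,\dots$. An algorithm is {\em $\rho$-competitive} if $\E[\ALG]\le\rho\cdot\OPT+b$ for every fixed request sequence, where $b$ does not depend on the sequence. A {\em period} of a page begins at a request for it and ends just before its next request, or at the end of the sequence.

\subsection{Our Results and Techniques}

We treat general functions first, and then supermodular ones. No outside result is used in the proofs.

\subsubsection{General Non-Linear Paging}

The following is the main theorem of \cite{DN24} (Theorem 1.2 of the arXiv version), with the lower bound extended to arbitrary positive costs.

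\begin{theorem}\label{thm:det}
Non-linear paging has a deterministic algorithm with $\ALG\le\ell\cdot\OPT$. Conversely, for every $f$, $k$ and positive costs, no deterministic algorithm is $\rho$-competitive with $\rho<\ell$.
\end{theorem}

We know of two earlier routes to the upper bound. The proof in \cite{DN24} sets up an exponential-size LP and its dual, shows that the LP is a relaxation, raises dual variables continuously, checks that both solutions are feasible, and applies weak duality. The shorter route is the online covering algorithm of Koufogiannakis and Young \cite{KY13}, as applied to caching in \cite[Section 2]{KhY12}; with one constraint per time and minimally infeasible set, it yields the ratio $\ell$. It requires an encoding of the problem as a covering program, a continuous process, and an invariant involving a potential function.

Our proof needs none of these. Each iteration evicts one page and produces one number $\delta$, and we compare both $\ALG$ and $\OPT$ directly with the sum of these numbers. The gain is in the economy of the argument; the underlying idea is classical. The algorithm is Young's \textsc{Landlord} \cite{You02} with rent collected only from a minimally infeasible set, a restriction due to \cite{DN24}. The charging is the pricing argument of Bar-Yehuda and Even \cite{BE81}, forms of which appear for caching in \cite{CI97,KY13}. For the lower bound, \cite{DN24} uses the unit-cost argument of \cite{ST85}. We use instead the averaging argument of Manasse, McGeoch and Sleator \cite{MMS90}, which handles all costs at once.

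\subsubsection{Supermodular Paging}

The function $f$ is {\em supermodular} if $f(A)+f(B)\le f(A\cup B)+f(A\cap B)$ for all $A,B$. Let $\mu$ be the largest cardinality of a feasible set and let $N=f(\cP)-k$. Assuming positive costs, let $C$ be the ratio of the largest cost to the smallest.

\begin{theorem}\label{thm:rand}
Supermodular paging has a randomized algorithm with
\[
\E[\ALG]\le \bigl(5+2\ln(\mu CN)\bigr)\cdot\log_2(4\mu)\cdot\OPT .
\]
\end{theorem}

With the usual convention that logarithms are at least $1$, this implies the ratio $O(\log^2\mu\cdot\log(C\cdot f(\cP)))$, which is the other principal result of \cite{DN24} (Theorem 1.6 there). Neither statement bounds the running time.

The proof in \cite{DN24} uses a second LP and its dual, a reduction to minimal constraints, two coupled fractional solutions, and a rounding lemma imported from Gupta and Levin \cite{GL20}. We keep its plan of boosting a fractional solution, rounding, and repairing failures. However, we advance in discrete rounds and measure everything by their number: the optimum, the rounding cost, and the repair cost. The multiplicative update comes from \cite{AAABN09}, and its additive term from \cite{BBN12}. The inequalities behind Lemma~\ref{lem:cover} are the paging constraints of \cite{BBN12} and those of Wolsey \cite{Wol82}. The differential inequality in Lemma~\ref{lem:fail} is due to Vondr\'ak \cite{Von07}, and was brought to online covering in \cite{GL20}.

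\section{A Tight Deterministic Bound for Non-Linear Paging}

This section contains the entire proof of Theorem~\ref{thm:det}.

\subsection{The Algorithm}

Every cached page holds a credit, which is refilled whenever the page is requested. The rule is given in Algorithm~\ref{alg:det}.

\begin{algorithm}[h]
\caption{\textsf{Credits} (serving request $p_t$)}\label{alg:det}
Put $p_t$ in the cache and set $\credit(p_t)\leftarrow c(p_t)$.

\While{the cache is infeasible}{
Take any minimally infeasible subset $Q$ of the cache.

Let $q$ have the least credit in $Q-p_t$, and let $\delta=\credit(q)$.

Every page of $Q-p_t$ pays $\delta$ out of its credit. Evict $q$.
}
\end{algorithm}

Both $\{p_t\}$ and the cache without $p_t$ are feasible, the latter being a subset of $S_{t-1}$. So $Q$ contains $p_t$ and $1\le|Q-p_t|\le\ell$. Each iteration evicts a page other than $p_t$, so the loop ends with a feasible cache containing $p_t$.

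\begin{lemma}\label{lem:upper}
Algorithm~\ref{alg:det} satisfies $\ALG\le\ell\cdot\OPT$.
\end{lemma}

\begin{proof}
Let $D$ be the sum of $\delta$ over all iterations. In one period, a page $p$ pays at most $c(p)$, and exactly $c(p)$ if it is evicted. At most $\ell$ pages pay in an iteration, so $\ALG\le\ell D$. On the other hand, in each iteration $Q$ is infeasible, so some $p\in Q$ is missing from $S^*_t$. This page is not $p_t$, so it pays $\delta$, and the optimum has evicted it since its last request. Charge $\delta$ to that eviction. An eviction of $p$ is charged only with payments made by $p$ in one period, hence with at most $c(p)$. Thus $D\le\OPT$.
\end{proof}

We remark that $Q$ can be found in one pass over the cache, by discarding each page whose removal leaves the set infeasible. The algorithm of \cite{DN24} asks for an infeasible set of minimum cardinality, which is not needed.

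\subsection{The Lower Bound}

\begin{lemma}\label{lem:lower}
For positive costs, every deterministic algorithm has request sequences with $\ALG$ arbitrarily large and $\ell\cdot\OPT\le\ALG+\sum_{p\in\cP}c(p)$.
\end{lemma}

\begin{proof}
Fix a minimally infeasible set $Q$ of $\ell+1$ pages, and always request a page of $Q$ that is missing from the online cache. Every fetch of a page, except its last, is followed by an eviction, so $\ALG\ge\sum_t c(p_t)-\sum_{p\in \cP}c(p)$. Now run $\ell$ offline solutions. Each has a {\em hole} in $Q$ and caches all pages requested so far except its hole, which is feasible by minimality. At time $t$ their holes will be the $\ell$ distinct pages of $Q-p_t$; choose them so at time $1$. As $p_{t+1}\ne p_t$, exactly one solution has the hole $p_{t+1}$. It evicts $p_t$, which becomes its hole, and the others evict nothing. Together the $\ell$ solutions pay at most $\sum_t c(p_t)$, so $\ell\cdot\OPT\le\sum_t c(p_t)$.
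\end{proof}

\paragraph{Proof of Theorem~\ref{thm:det}:}
The upper bound is Lemma~\ref{lem:upper}. On the sequences of Lemma~\ref{lem:lower}, a $\rho$-competitive algorithm has $\ALG\le(\rho/\ell)\cdot\ALG+O(1)$ with $\ALG$ unbounded, so $\rho\ge\ell$. \qed

\section{A Randomized Bound for Supermodular Paging}

We turn to Theorem~\ref{thm:rand}. Scale the costs to lie in $[1,C]$, and put
\[
\eps=\frac1{2\mu},\qquad \alpha=2+\ln(\mu CN),\qquad h(S)=\max\{f(S)-k,\,0\}.
\]
Note that $h$ is $0$ on feasible sets and lies between $1$ and $N$ on infeasible sets.

\subsection{The Fractional Algorithm}

Algorithm~\ref{alg:frac} is deterministic. It keeps a set $L$ of {\em live} pages, initially empty, and a value $x_p$ for each page requested so far. Call $w\in[0,1]^L$ a {\em cut} if
\[
\sum_{p\in L\setminus A}w_p\ge1\qquad\text{for every feasible set }A.
\]
A cut is {\em cheap} if $\sum_{p\in L}(x_p+\eps)\,w_p\le 2$.

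\begin{algorithm}[h]
\caption{\textsf{Fractional} (serving request $p_t$)}\label{alg:frac}
Add $p_t$ to $L$ and set $x_{p_t}\leftarrow0$.

\While{there is a cheap cut $w$}{
Set $x_p\leftarrow x_p+(x_p+\eps)\,w_p/c(p)$ for all $p\in L-p_t$.

Remove from $L$ all pages with $x_p\ge 1/2$.
}
\end{algorithm}

We call an iteration of the loop a {\em round}, and let $M$ be the total number of rounds. At the start of a round, every live page has $x_p+\eps\le1$. Since the cut is cheap, the round raises $\sum_p c(p)x_p$ by at most $2$.

\begin{lemma}\label{lem:rounds}
$M\le\log_2(4\mu)\cdot\OPT$. In particular, the loop always ends.
\end{lemma}

\begin{proof}
Say that $p$ pays $w_p$ when it is updated. The update multiplies $x_p+\eps$ by $1+w_p/c(p)$, which lies between $2^{w_p/c(p)}$ and $2$. In a period, $x_p+\eps$ starts at $\eps$ and never exceeds $2$, so $p$ pays at most $c(p)\log_2(4\mu)$. In a round at time $t$, the pages of $L\setminus S^*_t$ pay at least $1$ in total, and the optimum has evicted each of them since its last request. Charge the payments to these evictions, as in Lemma~\ref{lem:upper}.
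\end{proof}

\begin{lemma}\label{lem:cover}
When the loop ends, every $S\subseteq L$ satisfies
\begin{equation}\label{eq:cover}
\sum_{p\in S}x_p\bigl(h(S)-h(S-p)\bigr)\ge h(S).
\end{equation}
\end{lemma}

\begin{proof}
We have $|L|<2\mu$, since otherwise the constant vector $w_p=1/(|L|-\mu)$ is a cheap cut. If $h(S)=0$, both sides of \eqref{eq:cover} vanish. Otherwise let $w_p=(h(S)-h(S-p))/h(S)$ for $p\in S$, and $w_p=0$ elsewhere. To see that $w$ is a cut, let $A$ be feasible. If $S-p$ is feasible for some $p\in S\setminus A$, then $w_p=1$. If not, then
\[
h(S)\sum_{p\in S\setminus A}w_p=\sum_{p\in S\setminus A}\bigl(f(S)-f(S-p)\bigr)\ge f(S)-f(S\cap A)\ge h(S),
\]
where the first inequality follows from supermodularity by removing the pages of $S\setminus A$ one at a time. This cut is not cheap, so $\sum_p x_pw_p>2-\eps|L|>1$, which gives \eqref{eq:cover}.
\end{proof}

\subsection{Rounding with Random Thresholds}

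The actual cache is maintained by Algorithm~\ref{alg:round}. The values $x_p$, the set $L$, and the times of the rounds do not depend on its random choices.

\begin{algorithm}[h]
\caption{\textsf{Thresholds} (serving request $p_t$)}\label{alg:round}
Put $p_t$ in the cache, and draw a fresh independent exponential variable $\theta_{p_t}$ of mean $1$.

Run Algorithm~\ref{alg:frac}, and let $R_t=\{p\in L:\ \alpha x_p\le\theta_p\}$.

Evict all cached pages outside $R_t$.\label{step:evict}

If the cache is infeasible, {\em flush} it: evict every page except $p_t$.
\end{algorithm}

Since $x_{p_t}=0$, we have $p_t\in R_t$, so the resulting cache is feasible and contains $p_t$.

\begin{lemma}\label{lem:fail}
For every $t$, the set $R_t$ is infeasible with probability at most $Ne^{-\alpha}$.
\end{lemma}

\begin{proof}
Fix $L$ and $x$ as they are at the end of time $t$. For $s\ge0$ let $R(s)=\{p\in L: sx_p\le\theta_p\}$ and $\varphi(s)=\E[h(R(s))]$. As $s$ grows, each page $p$ still in $R(s)$ leaves independently at rate $x_p$. Hence, by \eqref{eq:cover},
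\[
\varphi'(s)=-\E\Bigl[\sum_{p\in R(s)}x_p\bigl(h(R(s))-h(R(s)-p)\bigr)\Bigr]\le-\varphi(s).
\]
So $\E[h(R_t)]=\varphi(\alpha)\le e^{-\alpha}\varphi(0)\le Ne^{-\alpha}$, and $h\ge1$ on infeasible sets.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:rand}:}
We first bound the cost of Step~\ref{step:evict}. Consider a period of $p$, and let $X$ be the final value of $x_p$ in it. The step evicts $p$ at most once in the period, and only if $X\ge1/2$ or $\theta_p<\alpha X$. As $\alpha\ge2$, this has probability at most $\alpha X$. The sum of $c(p)X$ over all periods of all pages is at most $2M$, so the expected cost of the step is at most $2\alpha M$.

We now bound the cost of the flushes. By \eqref{eq:cover}, a set of live pages that all have $x_p=0$ is feasible. So there is no flush before the first round. Split the remaining times into at most $M$ {\em blocks}, starting a new block at each time that has a round. After a flush, and until the block ends, all cached pages are live and have $x_p=0$. Hence a block has at most one flush. Moreover, $R_t=R_{t-1}+p_t$ at every time of a block after the first, and a flush at time $t$ requires $R_t$ to be infeasible. So if a block has a flush, then $R_t$ is infeasible at its last time $t$, which has probability at most $Ne^{-\alpha}$ by Lemma~\ref{lem:fail}. A flush evicts a subset of $S_{t-1}$, at cost at most $\mu C$. The expected cost of all flushes is therefore at most $M\cdot\mu CNe^{-\alpha}\le M$.

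Altogether $\E[\ALG]\le(2\alpha+1)M$, and Lemma~\ref{lem:rounds} completes the proof. \qed

\end{document}
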